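\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\NP}{NP}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\Nag{\mathrm{N}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Seshadri Constants of Complete Intersection Surfaces]
{Seshadri Constants of Complete Intersection Surfaces and Lattice Points in Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Seshadri constant, quintic surface, weighted complete intersection,
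monomial valuation, Newton polygon}
\subjclass[2020]{14C20, 14J29, 14M10, 52B20}

\begin{document}

\begin{abstract}
This paper computes the Seshadri constant of a very general complete
intersection surface of general type at any number of very general points: it
always equals the volume bound. In particular, the one-point constants of a
very general quintic and a very general septic are $\sqrt5$ and $\sqrt7$, which
completes the case of very general surfaces in $\PP^3$. Analogous results are
proved for monomial valuations, and for hypersurfaces avoiding the singular
points of a weighted projective three-space.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the local positivity of the hyperplane class on a
very general complete intersection surface, which we study by means of lattice
points in triangles with real vertices. The emphasis is on surfaces of low
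degree and on a single point, as opposed to large degrees or many points.

Let $X$ be a smooth complex projective surface, $L$ an ample line bundle, and
$d=L^2$. Let $\pi$ be the blow-up of $r$ very general points of $X$ and $E$ the
sum of the exceptional curves. The \emph{Seshadri constant}
$$
\eps(L;r):=\sup\{c\geq 0\mid \pi^*L-cE \text{ is nef}\}
$$
satisfies the \emph{volume bound}
\begin{equation}\label{eq-volume}
\eps(L;r)\leq \sqrt{d/r},
\end{equation}
see~\cite[Chapter 5]{Laz}. As usual, very general means outside a countable
union of proper closed subsets.

For a very general surface of degree $d\geq4$ in $\PP^3$, a theorem of
Steffens~\cite{Ste} gives $\eps(L;1)\geq\lfloor\sqrt d\rfloor$ (see
also~\cite{Bau,Ito14}). This determines the constant when $d$ is a square. For
other degrees, equality in~\eqref{eq-volume} makes $\eps(L;1)$ irrational, and
no irrational one-point Seshadri constant was known before the work of
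Laface--Ugaglia~\cite{LU}, extended in~\cite{MMSZ}. The proof of Nagata's
conjecture by OpenAI~\cite{OAI1} and the related
papers~\cite{OAI2,Bru,Ito26} give equality on every surface for large $r$.
Multipoint constants of complete intersections are the subject of
Cao~\cite{Cao}. The result closest to ours is due to
Rollenske~\cite{Rol}, who proved that $\eps(L;1)=\sqrt d$ on a very general
surface in $\PP^3$ of degree $d=4$, $d=6$, or $d\geq8$.

The two missing degrees are best understood in terms of valuations. Given formal
coordinates $(x,y)$ at a point of $X$ and real weights $\alpha,\beta>0$, set
$$
\nu_{\alpha,\beta}\Big(\sum c_{ij}x^iy^j\Big):=\min\{i\alpha+j\beta\mid c_{ij}\neq0\}.
$$
Following~\cite{DHKRS}, this valuation is called \emph{minimal} if
\begin{equation}\label{eq-minimal}
\nu_{\alpha,\beta}(\sigma)\leq k\sqrt{\alpha\beta d}
\end{equation}
for all $k\geq1$ and all non-zero $\sigma\in H^0(X,kL)$. A count of conditions
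shows that the constant $\sqrt{\alpha\beta d}$ cannot be lowered. Rollenske
writes a special surface as a cyclic cover of $\PP^2$, or of a del Pezzo surface
of degree two, and pulls back a minimal valuation. On $\PP^2$ the very general
valuation of weights $(1,d)$ is minimal for $d\geq9$, see~\cite{Tev,DHKRS}.
However, no valuation of weights $(1,5)$ or $(1,7)$ on $\PP^2$ is minimal, and
the del Pezzo surface only yields even degrees.

Our first result settles these degrees, together with all complete intersections
of general type.

\begin{thm}\label{thm-seshadri}
Let $X\subset\PP^n$ be a very general complete intersection surface of a given
multidegree, $L=\cO_X(1)$, and $d=\deg X$. Assume that $X$ is of general type or
a quartic in $\PP^3$. Then
$$
\eps(L;r)=\sqrt{d/r}\qquad\text{for every } r\geq1.
$$
In particular, $\eps(L;1)=\sqrt d$ on a very general surface of any degree
$d\geq4$ in $\PP^3$.
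\end{thm}

To our knowledge, the cases $r=1$ of multidegree $(5)$, $(7)$, and $(2,4)$ were
open. We make no claim of novelty in Theorem~\ref{thm-seshadri} for $r\geq2$ or
$d\geq9$, although the proof treats all cases together.

The theorem is deduced from the following statement, in which there is no
restriction on the ratio of the weights.

\begin{thm}\label{thm-valuations}
Let $(X,L)$ be as in Theorem~\ref{thm-seshadri}. There are a point of $X$ and
formal coordinates at it for which $\nu_{\alpha,\beta}$ is minimal for all real
$\alpha,\beta>0$.
\end{thm}

Our last result concerns weighted projective spaces. Let $a_0,\dots,a_3$ be
pairwise coprime positive integers and $d\geq1$ an integer. A general
hypersurface $X$ of degree $d\,a_0a_1a_2a_3$ in $\PP(a_0,a_1,a_2,a_3)$ is smooth,
and $L=\cO_X(1)$ is an ample line bundle with $L^2=d$.

\begin{thm}\label{thm-weighted}
For a very general such $X$, the conclusions of Theorems~\ref{thm-seshadri}
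and~\ref{thm-valuations} hold, except in the following cases, where both fail:
the plane \textup{(}$d=1$ and at least three weights equal to $1$\textup{)}, the
quadric and the cubic in $\PP^3$, and the quartic in $\PP(1,1,1,2)$.
\end{thm}

Several ideas in the proofs come from earlier work. The passage from a cone over
a Tate curve to a triangle with a movable vertex is the central idea
of~\cite{OAI1}, see also~\cite{Tev}. We replace the theta functions used there by
a convexity argument, which is a form of the tropical Abel theorem on a circle.
The lattice point estimate of \S\ref{sec-triangles} goes back to
Dumnicki~\cite{Dum}, and a version of it is used in~\cite{OAI1,Tev}. Degenerating
a hypersurface with the help of auxiliary weighted variables is a device of
Mori~\cite{Mor}, and our binomial equation is modelled on the degenerations of
$\PP^2$ to weighted projective planes (see~\cite{HP}). The new ingredient is
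Lemma~\ref{lem-models}(d). It degenerates a surface of any degree $d\geq4$ in
$\PP^3$ to a cone whose triangle has base $2$ and a vertex that can be moved far
enough beyond that base.

The plan of the paper is the following. In \S\ref{sec-prelim} the theorems are
reduced to finding special complete intersections that
satisfy~\eqref{eq-minimal}, and the estimate for triangles is proved. These
complete intersections are constructed in \S\ref{sec-local}. The quintic is
worked out in \S\ref{sec-quintic}, and \S\ref{sec-proofs} contains the proofs of
the three theorems.

\section{Definitions and Preliminary Results}\label{sec-prelim}

We begin with three elementary tools.

\subsection{Charts on Weighted Complete Intersections}

A \emph{type} is a list of positive integers
$(a_0,\dots,a_n;d_1,\dots,d_{n-2})$, and its \emph{degree} is
$d=\prod d_j/\prod a_i$. A complete intersection of this type over a field
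$K\supset\C$ is a graded ring
$$
R=K[X_0,\dots,X_n]/(F_1,\dots,F_{n-2}),\qquad \deg X_i=a_i,
$$
where $F=(F_j)$ is a regular sequence of forms of degrees $d_j$. For the smooth
surfaces in the Introduction one has $X=\Proj R$ and $L^2=d$. Moreover
$H^0(X,kL)=R_k$, since $R$ is Cohen--Macaulay of dimension three.

\begin{dfn}
A \emph{chart} of $R$ is a tuple $\gamma\in K[[x,y]]^{n+1}$ such that
$F(\gamma)=0$, the Jacobian matrix of $F$ has rank $n-2$ at $\gamma(0)$, and the
vectors $\partial_x\gamma(0)$, $\partial_y\gamma(0)$, $(a_i\gamma_i(0))_i$ are
linearly independent. We say that $R$ \emph{satisfies} $\Nag(k;\alpha,\beta)$ if
it has a chart such that
$$
\nu_{\alpha,\beta}(\sigma(\gamma))\leq k\sqrt{\alpha\beta d}
\qquad\text{for all } \sigma\in R_k\setminus\{0\}.
$$
A type is \emph{good} if, for every $k\geq1$ and all rational $\alpha,\beta>0$,
some complete intersection of that type, over some field $K\supset\C$, satisfies
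$\Nag(k;\alpha,\beta)$.
\end{dfn}

Thus a chart is a parametrized formal surface at a smooth point of $\Spec R$,
transverse to the Euler vector field. This notion depends only on the graded
ring $R$. For the surfaces in the Introduction it amounts to a point of $X$,
formal coordinates, and a formal trivialization of $L$. Exchanging $x$ and $y$
shows that $\Nag(k;\alpha,\beta)$ is symmetric in $\alpha$ and $\beta$.

\begin{lemma}\label{lem-open}
Assume that a complete intersection over some field $K\supset\C$ satisfies
$\Nag(k;\alpha,\beta)$. Then so does the general complex complete intersection of
the same type. If a complex complete intersection is a domain and satisfies
$\Nag(k;\alpha,\beta)$, then every chart with a general jet of sufficiently high
order can be used.
\end{lemma}

\begin{proof}
The regular sequences of the given degrees form an open subset $B$ of a complex
affine space. The spaces $R_k$ have constant dimension, so they form a vector
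bundle on $B$. Let $\mathfrak a\subset\C[x,y]$ be the ideal spanned by the
monomials of weight greater than $k\sqrt{\alpha\beta d}$, and choose $N\geq2$
with $(x,y)^N\subset\mathfrak a$.

Let $J$ be the scheme of pairs $(F,\gamma)$, where $\gamma$ is a chart modulo
$(x,y)^N$. It is open in a relative jet scheme of a smooth $B$-scheme. Hence
$J\to B$ is smooth, and each truncated chart lifts to a chart. The required
inequality says that the map of vector bundles on $J$
$$
R_k\longrightarrow\C[x,y]/\mathfrak a,\qquad\sigma\longmapsto\sigma(\gamma),
$$
is injective on the fiber. This defines an open subset of $J$, which is non-empty
because it has a $K$-point. Its image in $B$ is therefore open and non-empty.
Finally, if $R$ is a domain, the corresponding fiber of $J\to B$ is irreducible.
\end{proof}

\begin{remark}\label{rem-eliminate}
If $a_i=d_j$, then a general $F_j$ contains the monomial $X_i$, and this variable
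can be eliminated. By Lemma~\ref{lem-open}, deleting such a pair $a_i,d_j$ from a
good type gives a good type of the same degree.
\end{remark}

\subsection{From Valuations to Seshadri Constants}

The second part of the next proof is the usual collision of points along a
smooth germ (cf.~\cite{DHKRS}).

\begin{prop}\label{prop-good}
Let $(X,L)$ be a very general complete intersection surface in $\PP^n$, or a
very general weighted hypersurface as in the Introduction. If its type is good,
then the conclusions of Theorems~\ref{thm-seshadri} and~\ref{thm-valuations}
hold for $(X,L)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-open}, $X$ satisfies the countably many conditions
$\Nag(k;\alpha,\beta)$ with rational weights. Give the space of charts the
inverse limit of the classical topologies on jets. It is completely metrizable,
and each condition holds on a dense open subset. By Baire's theorem one chart
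satisfies them all. For fixed $\sigma$ both sides of~\eqref{eq-minimal} are
continuous in $(\alpha,\beta)$, so the inequality extends to real weights.

Now fix positive integers $r,k,m$ with $m>k\sqrt{d/r}$. The elements of
$(x^r,y)^m$ have $\nu_{1,r}\geq rm>k\sqrt{rd}$. Hence the map
$H^0(X,kL)\to\C[[x,y]]/(x^r,y)^m$ is injective. This involves only a finite jet,
so the chart may be taken to be analytic. For $c\in\C^r$ close to $0$ put
$g_c=\prod(x-c_i)$. The quotients of the ring of holomorphic functions on a small
bidisc by the ideals $(g_c,y)^m$ form a vector bundle, with basis $x^ig_c^jy^l$,
where $i<r$ and $j+l<m$. Thus injectivity persists for small distinct $c_i$. In
other words, no non-zero section of $kL$ has multiplicity at least $m$ at all the
points $(c_i,0)$. By semicontinuity the same is true at $r$ very general points,
for all such $k$ and $m$ at once.

Consider $D=\pi^*L-\sqrt{d/r}\,E$, which has $D^2=0$. Suppose $D\cdot C<0$ for a
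curve $C$. For small $\delta>0$ one has $(D-\delta C)^2>0$ and
$(D-\delta C)\cdot\pi^*L>0$, so $D-\delta C$ is big, and hence so is $D$. Then
$\pi^*L-c'E$ is big for some rational $c'>\sqrt{d/r}$, contrary to the previous
paragraph. Therefore $D$ is nef.
\end{proof}

\subsection{Lattice Points in Triangles}\label{sec-triangles}

The \emph{width} of a triangle in $\R^2$ will mean the length of its projection
to the first axis.

\begin{lemma}\label{lem-triangle}
Let $G\in\C[s^{\pm1},t^{\pm1}]$ be non-zero, with exponents in a real triangle of
width $W$ and area $WH/2$. Then the expansion of $G(1+x,1+y)$ contains a monomial
$x^iy^j$ with
$$
\frac iW+\frac jH\leq1.
$$
\end{lemma}

\begin{proof}
The longest vertical chord of the triangle has length $H$. For $0\leq j\leq H$,
the abscissas of the vertical chords of length at least $j$ form an interval of
length $W(1-j/H)$.

Write $G=\sum_n s^nG_n(t)$, and let $j$ be the least order of vanishing of the
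$G_n$ at $t=1$. If $G_n$ has order exactly $j$, its exponents span an interval of
length at least $j$. Hence $j\leq H$, and the coefficient of $y^j$ in $G(s,1+y)$
is a non-zero Laurent polynomial in $s$ with exponents in an interval of length
$W(1-j/H)$. Its order of vanishing $i$ at $s=1$ is at most this length.
\end{proof}

\section{Local estimates on a double cover of the torus}\label{sec-local}

From now on $K=\C((\tau^{\R}))$ is the field of Hahn series. It is complete for
a valuation $v$ with $v(\tau^\rho)=\rho$, and its residue field is $\C$. Consider
the domain
$$
\cA:=K[\xi^{\pm1},\lambda]/(\lambda^2+\lambda-\tau\xi-\xi^{-1}).
$$
The norm of a non-zero $f\in\cA$ is a Laurent polynomial in $\xi$. Denote by
$\ord f$ and $\deg f$ one half of its lowest and highest exponents. The double
cover is ramified over $\xi=0$ and $\xi=\infty$, so $\ord$ and $-\deg$ are
valuations. Note that $\ord\xi=\deg\xi=1$, $\ord\lambda=-\frac12$, and
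$\deg\lambda=\frac12$.

\subsection{Dominant Exponents}

Let $\Lambda(z)=\frac12(\sqrt{1+4z}-1)\in z\Z[[z]]$. The two solutions of the
equation of $\cA$ are
$$
\lambda_+=\Lambda(\tau\xi+\xi^{-1}),\qquad\lambda_-=-1-\lambda_+.
$$
They are Laurent series in $\xi$, infinite in both directions, and their
coefficients of $\xi^n$ lie in $\tau^{\max(n,0)}\Z[[\tau]]$. For $f=P+Q\lambda$
with $P,Q\in K[\xi^{\pm1}]$, write $f_\pm=P+Q\lambda_\pm$.

For a series $g=\sum c_n\xi^n$ define
$$
\varphi_g(\rho):=\sup_n\,\big(n\rho-v(c_n)\big).
$$
For the non-zero series considered here this function is finite on $[0,1]$. As a
supremum of affine functions, it is then convex and continuous on $[0,1]$. If
$0<\rho<1$, then $n\rho-v(c_n)\to-\infty$ as $|n|\to\infty$, and Gauss's lemma
gives $\varphi_{gg'}(\rho)=\varphi_g(\rho)+\varphi_{g'}(\rho)$. The finitely many
$n$ at which the supremum is attained are called \emph{dominant at $\rho$}.

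\begin{lemma}\label{lem-window}
Let $f\in\cA$ be non-zero, with $l\leq\ord f\leq\deg f\leq l'$ for real numbers
$l,l'$. If $0<\theta<1$ and $n$ is an exponent of $f_+$ dominant at $\theta$, then
$$
l-(1-\theta)(l'-l)\leq n\leq l'+\theta(l'-l).
$$
\end{lemma}

\begin{proof}
Write $f=P+Q\lambda$, $\varphi=\varphi_{f_+}$, and $\psi=\varphi_{f_-}$. We first
show that
\begin{equation}\label{eq-ends}
\varphi(0)=\psi(0),\qquad\varphi(1)=\psi(1).
\end{equation}
Scale $f$ so that the least valuation of a coefficient of $P$ or $Q$ is zero. Then
the coefficients of $f_\pm$ have $v\geq0$, and the reductions of these series are
$$
\bar P+\bar Q\,\Lambda(\xi^{-1})\qquad\text{and}\qquad
\bar P-\bar Q-\bar Q\,\Lambda(\xi^{-1}).
$$
Both are non-zero because $\Lambda$ is not a rational function, so
$\varphi(0)=\psi(0)=0$. The substitution $\xi\mapsto(\tau\xi)^{-1}$ fixes
$\lambda_\pm$ and exchanges $\rho$ with $1-\rho$, which gives the second equality.

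Next, $\varphi+\psi$ is the function associated with the norm $f_+f_-$. Hence all
its slopes lie in $[2l,2l']$. Put $A=\varphi(0)$ and $\mu=\varphi(1)-\varphi(0)$.
By~\eqref{eq-ends} and convexity, $\psi(\theta)\leq A+\theta\mu$. Since
$\varphi(\theta)+\psi(\theta)\geq2A+2l\theta$, one gets
$\varphi(\theta)\geq A+\theta(2l-\mu)$. As $n$ is dominant at $\theta$, one also
has $\varphi(1)\geq\varphi(\theta)+n(1-\theta)$. Therefore
\begin{equation}\label{eq-mu}
(1+\theta)\mu\geq2l\theta+n(1-\theta).
\end{equation}

On the other hand, the left derivative of $\varphi$ at $1$ is at least $n$, and
that of $\psi$ is at least $\psi(1)-\psi(0)=\mu$. Thus $\mu\leq2l'-n$.
Substituting in~\eqref{eq-mu} gives $n\leq l'+\theta(l'-l)$. The lower bound
follows by applying this to $f((\tau\xi)^{-1},\lambda)$, for which
$(n,l,l',\theta)$ becomes $(-n,-l',-l,1-\theta)$.
\end{proof}

\subsection{Triangular Models}

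The \emph{Newton polygon} $\NP(g)$ of $g=\sum f_ju^j\in\cA[u^{\pm1}]$ is the convex
hull of the segments $[\ord f_j,\deg f_j]\times\{j\}$ with $f_j\neq0$. Since $\ord$
and $-\deg$ are valuations,
\begin{equation}\label{eq-newton}
\NP(gg')\subset\NP(g)+\NP(g'),\qquad
\NP(g+g')\subset\operatorname{conv}\big(\NP(g)\cup\NP(g')\big).
\end{equation}
For $b,h>0$ and $p\in\R$, let $\Delta(b,p,h)$ be the triangle with vertices
$(0,0)$, $(b,0)$, and $(p,h)$.

\begin{dfn}\label{dfn-model}
A \emph{model with triangle} $\Delta=\Delta(b,p,h)$ is a complete intersection $R$
over $K$, of degree $d=2bh$, together with an injective homomorphism of
$K$-algebras
$$
R\longrightarrow\cA[u^{\pm1},T^{\pm1}],\qquad X_i\longmapsto g_iT^{a_i},\quad
g_i\in\cA[u^{\pm1}],
$$
which becomes an isomorphism after inverting a monomial in the $X_i$, and such
that $\NP(g_i)\subset a_i\Delta$ for all $i$. We call $g_i$ the \emph{value} of
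$X_i$. The \emph{range} of the model is the open set $I=(p,p+b)+h\Z$.
\end{dfn}

\begin{prop}\label{prop-model}
Let $R$ be a model with triangle $\Delta(b,p,h)$ and range $I$. Let $W\geq2b$ be a
real number such that $W\in I$ or $2b-W\in I$. Then $R$ satisfies
$\Nag(k;\alpha,\beta)$ for all $k$ whenever $\beta/\alpha=W^2/d$.
\end{prop}

\begin{proof}
By hypothesis there are $q\in\Z$ and $\theta\in(0,1)$ such that, with $p'=p+qh$,
the number $p'+(1-\theta)b$ equals $W$ or $2b-W$. Let $\Delta_\theta$ be the
triangle with vertices
$$
(-(1-\theta)b,0),\qquad((1+\theta)b,0),\qquad(p',h).
$$
Its base has length $2b$ and its area is $d/2$. The apex lies at horizontal
distance $W$ to the right of the first vertex, or to the left of the second one.
Since $W\geq2b$, the width of $\Delta_\theta$ is $W$.

Define $\gamma$ by
$$
\xi=\tau^{-\theta}(1+x),\qquad\lambda=\lambda_+(\xi),\qquad
u=\xi^q(1+y),\qquad T=1.
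$$
The coefficients of the Laurent series $\lambda_+(\tau^{-\theta}s)$ have positive
valuation and tend to zero. So it can be expanded at $s=1$, and $2\lambda+1\neq0$
at $\gamma(0)$. Hence $\xi,u,T$ are \'etale coordinates on $\Spec R$ at this point.
The Euler field is $T\partial_T$, and thus $\gamma$ is a chart.

Let $\sigma\in R_k$ be non-zero. Put $T=1$ and $u=\xi^qt$, and write
$\sigma=\sum f_jt^j$ with $f_j\in\cA$. By~\eqref{eq-newton}, for each $f_j\neq0$
the segment $[\ord f_j,\deg f_j]$ lies in the horizontal chord $[l,l']$ of
$k\Delta(b,p',h)$ at height $j$. The chord of $k\Delta_\theta$ at the same height
is
$$
[\,l-(1-\theta)(l'-l),\ l'+\theta(l'-l)\,].
$$
Consider the series $G(s,t)=\sum_j(f_j)_+(\tau^{-\theta}s)\,t^j$. It is non-zero
and its coefficients tend to zero. Scale $\sigma$ so that their least valuation is
zero. The reduction $\bar G$ is then a non-zero Laurent polynomial over $\C$. If
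$s^nt^j$ occurs in $\bar G$, then $n$ is an exponent of $(f_j)_+$ dominant at
$\theta$. By Lemma~\ref{lem-window}, the exponents of $\bar G$ lie in
$k\Delta_\theta$.

The series $\sigma(\gamma)=G(1+x,1+y)$ has coefficients with $v\geq0$ and reduces
to $\bar G(1+x,1+y)$. By Lemma~\ref{lem-triangle} it contains a monomial $x^iy^j$
with $i/W+jW/d\leq k$. Multiplying by $\alpha W=\sqrt{\alpha\beta d}$ gives
$i\alpha+j\beta\leq k\sqrt{\alpha\beta d}$.
\end{proof}

\subsection{Construction of Models}

\begin{lemma}\label{lem-models}
The following data define models. In each case $X_0,X_1,X_2$ have values
$1,\xi,u$, and the variables have weight one unless otherwise stated.
\begin{enumerate}[\rm(a)]
\item The triangle $\Delta(\frac12,0,1)$ and the equation
$$Y^2+X_0X_1Y=\tau X_1^3+X_0^4X_1,$$
where $X_1,Y$ have weights $2,3$ and $Y$ has value $\xi\lambda$.
\item The triangle $\Delta(\frac32,0,1)$ and the equation
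$$X_0Y^2+X_0X_1Y=\tau X_1^3+X_0^2X_1,$$
where $Y$ has value $\xi\lambda$.
\item The triangle $\Delta(2,0,1)$ and the equations
$$X_0Z=X_1^2,\qquad Y^2+X_1Y=X_1(\tau Z+X_0),$$
where $Y,Z$ have values $\xi\lambda,\xi^2$.
\item For integers $m\geq4$ and $0\leq c\leq m-4$, the triangle
$\Delta(1,-\frac c4,\frac m2)$ and the equations
\begin{gather*}
X_0Z=X_2^2,\qquad Y^2+X_1X_2Y=X_1Z(\tau X_1^2+X_0^2),\\
X_0^{m-4-c}X_1^c\,V=Z^m,
\end{gather*}
where $Y,V$ have weights $2,4$ and $Y,Z,V$ have values
$\xi\lambda u$, $u^2$, $\xi^{-c}u^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degrees of the four types are $1,3,4,m$, which equal $2bh$. After inverting
$X_0X_1X_2$ one can solve for $Z$ and $V$, and the remaining equation becomes
$\lambda^2+\lambda=\tau\xi+\xi^{-1}$. So this localization is
$\cA[u^{\pm1},T^{\pm1}]$, which has dimension three.

We claim that the affine scheme defined by the equations meets
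$\{X_0X_1X_2=0\}$ in dimension at most two. In (a) and (b) the equation is not
divisible by any variable. In (c) the scheme is finite over the irreducible
three-dimensional quadric $X_0Z=X_1^2$. In (d) the first two equations define a
scheme $\Sigma$ that is finite over the irreducible three-dimensional quadric
$X_0Z=X_2^2$. The third equation determines $V$, except over the locus
$X_0^{m-4-c}X_1^c=Z=0$ of $\Sigma$. This locus has dimension at most one, because
$Z=0$ forces $X_2=0$. The claim follows.

Consequently the equations form a regular sequence. By unmixedness, $X_0X_1X_2$
is not a zero divisor in $R$, which proves injectivity.

It remains to check the Newton polygons. In (a), (b), and (c) this is immediate
from $\NP(\xi\lambda)=[\frac12,\frac32]\times\{0\}$. In (d) one has
$$
(0,2)=\frac4m\Big(-\frac c4,\frac m2\Big)+\frac cm(1,0)+\frac{m-4-c}{m}(0,0),
$$
so the triangle contains $\Delta(1,0,2)$. The latter contains the Newton polygons
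of $1,\xi,u,u^2$, and $2\Delta(1,0,2)$ contains
$\NP(\xi\lambda u)=[\frac12,\frac32]\times\{1\}$. Finally, the exponent $(-c,2m)$
of the value of $V$ is four times the apex.
\end{proof}

Further equations can be added without changing $b$ or losing any part of the
range.

\begin{lemma}\label{lem-extend}
Let $R$ be a model with triangle $\Delta(b,p,h)$, in which $X_0,X_1,X_2$ have
weight one and values $1,\xi,u$. For integers $e\geq2$ and $0\leq i<e$, the ring
$$
R'=R[U]/(U^e-X_0^{e-1-i}X_1^iX_2),\qquad\deg U=1,
$$
is a model with triangle $\Delta(b,p-ih,eh)$. It again has variables of weight one
with values $1,\xi,u$. The union of the ranges of these $e$ models is the range of
$R$.
\end{lemma}

\begin{proof}
The ring $R'$ is free over $R$ with basis $1,U,\dots,U^{e-1}$, and it is a complete
intersection of degree $2beh$. Substitute $u=\xi^{-i}\tilde u^e$ and give $U$ the
value $\tilde u$, which takes over the role of $u$. The summands $RU^j$ involve
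exponents of $\tilde u$ in different classes modulo $e$, so the resulting map is
injective. It becomes an isomorphism after inverting the same monomial as for $R$.

The substitution acts on exponents by $(n,j)\mapsto(n-ij,ej)$, which takes
$\Delta(b,p,h)$ to $\Delta(b,p-ih,eh)$. By the new equation, the exponent $(0,1)$
of $\tilde u$ is the average of $e$ points of this triangle, so it belongs to it.
The last assertion holds because the sets $-ih+eh\Z$ cover $h\Z$.
\end{proof}

\section{A first example: the quintic}\label{sec-quintic}

Before the general proof, we follow the construction for one point on a quintic.
For $m=5$ and $c=1$, the model in Lemma~\ref{lem-models}(d) is the member
$\delta=0$ of the family
\begin{align*}
X_0Z-X_2^2&=\delta Y,\\
Y^2+X_1X_2Y-X_1Z(\tau X_1^2+X_0^2)&=\delta V,\\
X_1V&=Z^5
\end{align*}
in $\PP(1,1,1,1,2,4)$. For $\delta\neq0$ the variables $Y$ and $V$ can be
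eliminated. With $Q=X_0Z-X_2^2$, one is left with the quintic
$$
X_1\big(Q^2+\delta X_1X_2Q-\delta^2X_1Z(\tau X_1^2+X_0^2)\big)=\delta^3Z^5.
$$

The triangle $\Delta_\theta$ in the proof of Proposition~\ref{prop-model}, with
$q=0$, has vertices
$$
(\theta-1,0),\qquad(\theta+1,0),\qquad\Big(-\frac14,\frac52\Big).
$$
Its area is $\frac52$, and for $\theta\geq\frac34$ its width is $\theta+\frac54$.
Equal weights $\alpha=\beta$ require width $\sqrt5$, that is,
$\theta=\sqrt5-\frac54$. This value is allowed because $2<\sqrt5<\frac94$.

Hence, at a suitable smooth point of the model, every non-zero form of degree $k$
has multiplicity at most $k\sqrt5$. By Lemma~\ref{lem-open} and the elimination of
$Y$ and $V$, the same is true at a very general point of a very general quintic
$X$. As $K_X=\cO_X(1)$, the last paragraph of the proof of
Proposition~\ref{prop-good} gives
$$
\eps(K_X;1)=\sqrt5.
$$

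\section{Proofs of the main theorems}\label{sec-proofs}

All the triangular models are used through the following criterion.

\begin{lemma}\label{lem-criterion}
Consider a collection of models of one type, of degree $d$, whose triangles have
the same base $b$. Let $I$ be the union of their ranges. If $2b\leq\sqrt d$ and
$I\cup(2b-I)$ is dense in $\R$, then the type is good.
\end{lemma}

\begin{proof}
Fix $k$ and $\alpha\leq\beta$, and put $W_0=\sqrt{d\beta/\alpha}\geq2b$. The set
$\alpha\Z_{\geq0}+\beta\Z_{\geq0}$ has finitely many elements in each bounded
interval. So there is $W>W_0$ in $I\cup(2b-I)$ such that it has none in
$(k\alpha W_0,k\alpha W]$. Let $\beta'=\alpha W^2/d>\beta$. By
Proposition~\ref{prop-model}, one of the models has a chart with
$$
\nu_{\alpha,\beta}(\sigma(\gamma))\leq\nu_{\alpha,\beta'}(\sigma(\gamma))\leq k\alpha W
$$
for all non-zero $\sigma$ of degree $k$. By the choice of $W$, the left-hand side
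is at most $k\alpha W_0=k\sqrt{\alpha\beta d}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-seshadri} and~\ref{thm-valuations}]
By Proposition~\ref{prop-good} it suffices to show that the type
$(1,\dots,1;d_1,\dots,d_{n-2})$ is good. We may assume that all $d_j\geq2$. Recall
that $X$ is of general type exactly when $\sum(d_j-1)\geq4$. There are three
cases.

Suppose first that some $d_j=m$ is at least $4$. The models in
Lemma~\ref{lem-models}(d), for $0\leq c\leq m-4$, have $b=1$. The union of their
ranges is
$$
I=\Big(1-\frac m4,\,1\Big)+\frac m2\Z,\qquad\text{so that}\qquad
2-I=\Big(1,\,1+\frac m4\Big)+\frac m2\Z.
$$
Hence $I\cup(2-I)$ is dense. Adding equations of the remaining degrees by
Lemma~\ref{lem-extend} changes neither $b$ nor $I$. Since $d\geq4$, the resulting
type is good by Lemma~\ref{lem-criterion}. Remark~\ref{rem-eliminate} removes the
weights $2,4$ together with the auxiliary equations of degrees $2,4$.

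Suppose next that the largest $d_j$ is $3$. Then $d\geq9$, as $X$ is of general
type. Start from the model (b), for which $2b=3$ and $I=\R$, and apply
Lemmas~\ref{lem-extend} and~\ref{lem-criterion}.

Finally, suppose that all $d_j$ equal $2$. Then $d\geq16$. The same argument
applies to the model (c), for which $2b=4$ and $I=\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weighted}]
We first exhibit one good type of each degree $d$:
\begin{equation}\label{eq-basic}
\begin{array}{llll}
(1,1,2,3;6)&\text{for } d=1,\qquad&(1,1,1,3;6)&\text{for } d=2,\\[2pt]
(1,1,1,2;6)&\text{for } d=3,&(1,1,1,1;d)&\text{for } d\geq4.
\end{array}
\end{equation}
The case $d\geq4$ has just been proved. For $d=1$ apply
Lemma~\ref{lem-criterion} to the model (a), which has $2b=1$ and
$I=(0,\frac12)+\Z$.

For $d=2,3$ we use the cyclic cover argument of~\cite{Rol}, with weights. Let $R$
be a very general complex ring of type $(1,1,2,3;6)$, with variables
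$X_0,X_1,X_2,X_3$ of these weights. Fix $k$ and rational $\alpha\leq\beta$. By
Lemma~\ref{lem-open}, a general chart $\gamma$ realizes $\Nag(k';d\alpha,\beta)$
for all $k'\leq k$. We may also assume that $X_0\neq0$ at its center, that
$$
z_1=X_1/X_0-c_1,\qquad z_2=X_2/X_0^2-c_2
$$
are local coordinates there for suitable constants $c_i$, and that the germ
$\{x=0\}$ is transverse to $\{z_1=0\}$. On this germ
$z_2=c_3z_1+c_4z_1^2+O(y^3)$ for some constants $c_3,c_4$. The form
$$
f=X_0^d\,(z_2-c_3z_1-c_4z_1^2)\in R_d
$$
then has an expansion in $(x,y^3)$ with non-zero linear part. Since
$3\beta\geq d\alpha$, the coordinates $(f(\gamma),y)$ define the same valuation
$\nu_{d\alpha,\beta}$ as $(x,y)$. So we may assume $f(\gamma)=x$.

The ring $R[U]/(U^d-f)$, where $\deg U=1$, has the chart
$\gamma'=(\gamma(x^d,y),x)$. A non-zero form of degree $k$ is
$\sigma=\sum_{j<d}\sigma_jU^j$ with $\sigma_j\in R_{k-j}$. The expansions of the
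summands involve exponents of $x$ in different classes modulo $d$. Thus, for any
$j$ with $\sigma_j\neq0$,
$$
\nu_{\alpha,\beta}(\sigma(\gamma'))
\leq j\alpha+\nu_{d\alpha,\beta}(\sigma_j(\gamma))
\leq j\alpha+(k-j)\sqrt{d\alpha\beta}\leq k\sqrt{d\alpha\beta}.
$$
Hence $(1,1,1,2,3;d,6)$ is good, and Remark~\ref{rem-eliminate} gives the two
remaining types in~\eqref{eq-basic}.

Now let $a_0\leq a_1\leq a_2\leq a_3$ and $d$ be as in the theorem, outside the
exceptions. This means that $a_3\geq2$ if $d=3$, that $a_3\geq3$ if $d=2$, and that
$a_3>a_2\geq2$ if $d=1$. Let $R$ be a very general complex ring of the type of
degree $d$ in~\eqref{eq-basic}, let $Y=\Proj R$, and choose general elements
$s_i\in R_{a_i}$.

The linear systems $|\cO_Y(a)|$, $a\geq1$, have no base points, except for a single
one when $d=a=1$. Therefore $s_0,s_1,s_2$ have no common zero on $Y$, and $R$ is
finite over $\C[s_0,s_1,s_2]$. The ring $R$ has a variable of weight one, and all
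its variables have weight at most $a_3$. So the quotients of elements of $R_{a_3}$
generate $\C(Y)$. As $\gcd(a_0,a_3)=1$, the space $R_{a_3}$ generates the fraction
field of $R$ over $\C(s_0,s_1,s_2)$. There are finitely many intermediate fields,
so the general element $s_3$ already generates it.

Thus $R$ is finite and birational over $R'=\C[s_0,s_1,s_2,s_3]$, which is the ring
of a hypersurface of some degree $e$ in $\PP(a_0,a_1,a_2,a_3)$. The $R'$-module
$R/R'$ has dimension at most two. Comparing the triple poles at $1$ of the two
Hilbert series gives $e=d\,a_0a_1a_2a_3$. A general chart of $R$ induces a chart of
$R'$, and $R'_k\subset R_k$. Hence $R'$ satisfies $\Nag(k;\alpha,\beta)$ whenever
$R$ does. Its type is therefore good, and Proposition~\ref{prop-good} applies.

In each exceptional case there is an obvious obstruction. The plane has a line
through two points, so $\eps(L;2)\leq\frac12$. The quadric has a line through each
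point, so $\eps(L;1)\leq1$. On the cubic, tangent plane sections give
$\eps(L;1)\leq\frac32$. On the quartic in $\PP(1,1,1,2)$ one has $h^0(2L)=7$, so
each point has multiplicity at least three on some curve in $|2L|$, and
$\eps(L;1)\leq\frac43$. All four values are below the volume bound. The conclusion
of Theorem~\ref{thm-valuations} fails as well, since by the proof of
Proposition~\ref{prop-good} it implies that of Theorem~\ref{thm-seshadri}.
\end{proof}

\begin{remark}
The non-rational complete intersections not covered by
Theorem~\ref{thm-seshadri} are the K3 surfaces of multidegree $(2,3)$ and
$(2,2,2)$. For them, the models (b) and (c) give~\eqref{eq-minimal} when
$\beta/\alpha\geq\frac32$ and $\beta/\alpha\geq2$, respectively, and hence equality
in~\eqref{eq-volume} for all $r\geq2$. The argument does not reach $r=1$ in these
two cases.
\end{remark}

We close with the data behind the three new one-point constants of
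Theorem~\ref{thm-seshadri}.

\begin{example}
Table~\ref{tab-data} lists the models and the parameters in the proof of
Proposition~\ref{prop-model} for $W=\sqrt d$. In all three cases $b=1$, and the
base of $\Delta_\theta$ is $[\theta-1,\theta+1]$.

\begin{table}[h]
\caption{Triangles of width $\sqrt d$ and area $d/2$}
\label{tab-data}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|c|c|}
\hline
Multidegree & Model & Apex of $\Delta_\theta$ & $\theta$ & $\eps(L;1)$\\
\hline\hline
$(5)$ & $m=5,\ c=1$ & $(-\frac14,\frac52)$ & $\sqrt5-\frac54$ & $\sqrt5$\\
\hline
$(7)$ & $m=7,\ c=3$ & $(-\frac34,\frac72)$ & $\sqrt7-\frac74$ & $\sqrt7$\\
\hline
$(2,4)$ & $m=4,\ c=0,\ e=2,\ i=1$ & $(2,4)$ & $3-2\sqrt2$ & $2\sqrt2$\\
\hline
\end{tabular}
\end{table}

For the last row, the quartic model has triangle $\Delta(1,0,2)$. Adding the
quadric $U^2=X_1X_2$ turns it into $\Delta(1,-2,4)$, and the choice $q=1$ moves the
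apex to $(2,4)$. The width of $\Delta_\theta$ is then $2-(\theta-1)=2\sqrt2$, as
required.
\end{example}

\end{document}
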